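\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the functional limit theorem\\ for the profile of $b$-ary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Schopp's almost sure limit theorem for the weighted profile of a random $b$-ary tree, in every dimension and in the whole range of parameters. One moment bound for real martingales, followed by a deterministic recursion, controls the profile polynomial at all frequencies at once. We also determine the correction that is needed when the weights generate a proper sublattice.
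\end{abstract}

\section{Introduction}

The profile of a rooted tree records how many nodes lie at each distance from the root. The height, the width and the path length can all be read from it. For trees whose height is of the order of the square root of their size, such as conditioned Galton--Watson trees, the limit of the profile is a Brownian local time [see \citet{DG}]. The trees in this paper have logarithmic height. Convergence in distribution of such profiles is treated by \citet{FHN} and \citet{DJN}. Our concern is almost sure convergence.

The almost sure theory starts from the observation of \citet{JH} that the profile polynomial of the binary search tree, divided by its mean, is a martingale. \citet{CDJ} used second moments of this martingale to find the asymptotic profile in part of the range of levels. \citet{CKMR} reached the whole range by embedding the tree in a Yule process and using the work of \citet{Big} on branching random walks. \citet{Kat} and \citet{Sul} obtained related results for scale-free and plane oriented trees. \citet{Sch} extended the embedding method to the edge-weighted $b$-ary trees of \citet{BD}, with weights in $\Z^d$. Her main result, Theorem~6.6 of that paper, is the theorem we prove here.

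Later, \citet{KMS} derived complete Edgeworth expansions for profiles on $\Z$ from a list of hypotheses on their Laplace transforms, and verified these for one-split branching random walks. \citet{Sen} and \citet{Kam} verified them for two other models of recursive trees without an embedding. These two papers are the closest to ours in method. They bound moments of the complex martingale on dyadic blocks, make the bounds uniform by a lemma on analytic martingales, and then apply the expansion theorem.

The proofs known to us have two separate probabilistic parts. First the complex martingale is shown to converge uniformly near the real axis. Then a further estimate is needed for the other frequencies, where the martingale need not converge.

Our purpose is to replace both parts by one estimate. We divide the random fluctuation at step $n$ by a real power $n^\sigma$ \emph{that does not depend on the frequency}, and sum it level by level. This gives one real martingale for each level. Their maxima are summable against an exponential weight (Lemma~\ref{lem:noise}), so their Laplace transform is bounded at all frequencies by the triangle inequality. A deterministic recursion then gives both the convergence of the normalized profile polynomial and a global Gaussian bound for it. The main theorem, Theorem~\ref{thm:main}, follows from one application of dominated convergence. It says that the normalized profile converges almost surely, uniformly on compact sets, to a martingale limit that solves a fixed point equation. The proof needs no continuous time process, no result on branching random walks, no Cauchy formula and no splitting of the Fourier integral.

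Several ingredients are borrowed. The use of $p$th moments with $1<p\le2$ comes from \citet{Big}, and the Fourier inversion goes back to \citet{Uch} and \citet{Big}. Subtracting the accumulated noise from a recursion and treating the remainder deterministically is a standard device in stochastic approximation [see \citet{KC}, and \citet{MV} for stochastic approximation of urns with infinitely many colors]. \citet{Jan} obtains uniformity from a function space norm, in his case a Sobolev norm, in a central limit theorem for such urns.

The paper is arranged as follows. Section~\ref{sec:frame} describes the model. Section~\ref{sec:mart} introduces the martingales and proves the moment bound. In Section~\ref{sec:asy} we deduce the asymptotic behavior of the profile polynomial and the fixed point equation. The main theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:ex} gives three examples.

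\section{The framework}\label{sec:frame}

Fix integers $b\ge2$ and $d\ge1$, and put $\beta:=1/(b-1)$. Each node $u$ of the infinite $b$-ary tree carries a vector $(Z^{(u)}_1,\dots,Z^{(u)}_b)$, whose $j$th coordinate is the weight of the edge to the $j$th child of $u$. These vectors are independent and identically distributed. The coordinates of one vector may be dependent, and each is distributed as a $\Z^d$-valued random variable $Z$. We write $(Z_1,\dots,Z_b)$ for the vector at the root. The \emph{level} $D_u\in\Z^d$ of $u$ is the sum of the weights on the path from the root to $u$.

The tree $\cT_0$ has the root as its only leaf. To obtain $\cT_{n+1}$, choose a leaf of $\cT_n$ uniformly at random, independently of the weights, and give it its $b$ children. Thus $\cT_n$ has $n$ internal nodes and
\[
N_n:=(b-1)n+1=(n+\beta)/\beta
\]
leaves. In \citet{Sch} the leaves have independent exponential lifetimes and $\cT_n$ is the tree at the $n$th death. By lack of memory this is the same process. Let $\cF_n$ be generated by $\cT_0,\dots,\cT_n$ and the weights on their edges. The \emph{profile} is
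\[
U_l(n):=|\{u\text{ leaf of }\cT_n: D_u=l\}|,\qquad l\in\Z^d.
\]

Let $\cD$ be the interior of the convex set $\{\theta\in\R^d:Ee^{-\theta\cdot Z}<\infty\}$. For $\lambda\in\cD+i\R^d$ and $\theta\in\cD$ define the smooth functions
\[
a(\lambda):=\beta\,(bEe^{-\lambda\cdot Z}-1),\qquad
c(\theta):=bEZe^{-\theta\cdot Z},\qquad
\Sigma(\theta):=\beta bEZZ^{\top}e^{-\theta\cdot Z}.
\]
Then $\nabla a=-\beta c$, and $\Sigma$ is the Hessian of $a$. The parameter sets of \citet{Sch} are
\begin{equation}\label{eq:Lambda}
\tilde\Lambda:=\{\theta\in\R^d:\ p\theta\in\cD\text{ and }a(p\theta)<p\,a(\theta)\text{ for some }p\in(1,2]\},
\qquad \Lambda^*:=c(\tilde\Lambda).
\end{equation}
Here $p\theta\in\cD$ implies $\theta\in\cD$, because the convex set above contains $0$. The set $\tilde\Lambda$ is open. Since $p\mapsto a(p\theta)-pa(\theta)$ is convex and vanishes at $p=1$, we also have $\tilde\Lambda=\{\theta\in\cD:\theta\cdot\nabla a(\theta)<a(\theta)\}$.

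We call $Z$ \emph{nondegenerate} if its support spans $\R^d$. This follows from Schopp's assumption that the support lies in no hyperplane. In this case $\Sigma(\theta)$ is positive definite, so $\theta\mapsto c(\theta)$ is a homeomorphism of $\cD$ onto an open set. We denote its inverse by $\theta(c)$. Moreover, the subgroup $\LL\subset\Z^d$ generated by the support of $Z$ then has a finite index $r$.

\subsection*{General notation and tools}

We write $x\lesssim y$ or $x=O(y)$ if $|x|\le Cy$ with a deterministic constant $C$ that does not depend on $n$, $l$ or $\lambda$. The Euclidean norm is $|\cdot|$, and an empty supremum is $0$. We use three classical facts.

\begin{enumerate}
\item[(A)] If $(d_k)$ are real martingale differences and $1<p\le2$, then
\[
E\sup_n|d_1+\dots+d_n|^p\le 2\Bigl(\frac p{p-1}\Bigr)^p\sum_kE|d_k|^p .
\]
This is the inequality of \citet{vBE} combined with Doob's maximal inequality.
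\item[(B)] By Stirling's formula, $\Gamma(n+x)/\Gamma(n+\beta)\sim n^{x-\beta}$, locally uniformly in $x>0$.
\item[(C)] In a P\'olya urn with $b$ colors of initial weight $\beta$, in which each draw adds $1$ to the weight of the color drawn, the proportions of the colors converge almost surely to a Dirichlet$(\beta,\dots,\beta)$ vector [\citet{BM}].
\end{enumerate}

\section{Discrete time martingales}\label{sec:mart}

The \emph{profile polynomial} is the finite sum
\[
F_n(\lambda):=\sum_lU_l(n)e^{-\lambda\cdot l}.
\]
Consider the step from $\cT_{n-1}$ to $\cT_n$. Let $I_l(n)\in\{0,1\}$ indicate that the chosen leaf has level $l$, and let $J_l(n)\in\{0,\dots,b\}$ be the number of new leaves at level $l$. Then $U_l(n)-U_l(n-1)=J_l(n)-I_l(n)$, and
\begin{equation}\label{eq:IJ}
E(I_l(n+1)\mid\cF_n)=\frac{U_l(n)}{N_n},\qquad
E(J_l(n+1)\mid\cF_n)=\frac b{N_n}\sum_kP(Z=k)\,U_{l-k}(n).
\end{equation}
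Put $\xi_l(n):=U_l(n)-E(U_l(n)\mid\cF_{n-1})$. Multiplying by $e^{-\lambda\cdot l}$ and summing over $l$ gives
\begin{equation}\label{eq:rec}
F_{n+1}(\lambda)=\Bigl(1+\frac{a(\lambda)}{n+\beta}\Bigr)F_n(\lambda)+\sum_le^{-\lambda\cdot l}\xi_l(n+1),
\qquad\lambda\in\cD+i\R^d,
\end{equation}
where the series converges absolutely. For real $\theta\in\cD$ we have $\beta+a(\theta)>0$. Hence \eqref{eq:rec} and (B) give, locally uniformly in $\theta$,
\begin{equation}\label{eq:Cn}
C_n(\theta):=EF_n(\theta)=\prod_{j=0}^{n-1}\frac{j+\beta+a(\theta)}{j+\beta}\sim g(\theta)\,n^{a(\theta)},
\qquad g(\theta):=\frac{\Gamma(\beta)}{\Gamma(\beta+a(\theta))}.
\end{equation}
The ratio $W_n(\theta):=F_n(\theta)/C_n(\theta)$ is the usual profile martingale, with mean one. Our estimate concerns instead the real martingales
\[
M_l(n):=\sum_{k=1}^nk^{-\sigma}\xi_l(k),\qquad l\in\Z^d,
\]
for a suitable real number $\sigma$.

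\begin{lemma}\label{lem:noise}
Let $\theta_0\in\tilde\Lambda$, with $p$ as in \eqref{eq:Lambda}. There are $\sigma\in\R$, $\eps>0$ and a cube $Q=\theta_0+[-\delta,\delta]^d\subset\tilde\Lambda$, $\delta>0$, such that $a\ge\sigma+2\eps$ on $Q$ and
\[
R:=1+\sum_{l\in\Z^d}\ \max_{\theta\in Q}e^{-\theta\cdot l}\ \sup_{n\ge1}|M_l(n)|
\]
satisfies $ER^p<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:Lambda} and continuity we can choose $\sigma$, $\eps$ and $\delta$ so that
\[
p\theta\in\cD\quad\text{and}\quad a(p\theta)/p<\sigma<\sigma+2\eps<a(\theta)
\qquad\text{for all }\theta\in\theta_0+[-2\delta,2\delta]^d.
\]
Let $\vartheta$ be one of the $2^d$ vertices of this larger cube. Since $J_l(n)-I_l(n)$ is an integer of modulus at most $b$,
\[
E|\xi_l(n)|^p\le2^pE|J_l(n)-I_l(n)|^p\le4b\,E\bigl(I_l(n)+J_l(n)\bigr).
\]
By \eqref{eq:IJ} and \eqref{eq:Cn},
\[
\sum_le^{-p\vartheta\cdot l}E\bigl(I_l(n)+J_l(n)\bigr)
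=(1+bEe^{-p\vartheta\cdot Z})\frac{C_{n-1}(p\vartheta)}{N_{n-1}}\lesssim n^{a(p\vartheta)-1}.
\]
Each term of this series obeys the same bound, so $E|\xi_l(n)|^p\lesssim e^{p\vartheta\cdot l}n^{a(p\vartheta)-1}$. Now (A) and $a(p\vartheta)<p\sigma$ yield
\[
E\sup_n|M_l(n)|^p\lesssim e^{p\vartheta\cdot l}\sum_{n\ge1}n^{a(p\vartheta)-p\sigma-1}\lesssim e^{p\vartheta\cdot l}.
\]
For each $l$ take a vertex with $\vartheta\cdot l=\theta_0\cdot l-2\delta\|l\|_1$. Since $\max_{\theta\in Q}e^{-\theta\cdot l}=e^{-\theta_0\cdot l+\delta\|l\|_1}$, Minkowski's inequality gives $(ER^p)^{1/p}\lesssim1+\sum_le^{-\delta\|l\|_1}<\infty$.
\end{proof}

\section{Asymptotic behavior and splitting formula}\label{sec:asy}

\subsection{The profile polynomial}

The next statement is deterministic. It holds for every outcome with $R<\infty$.

\begin{proposition}\label{prop:F}
Let $\sigma,\eps,Q,R$ be as in Lemma~\ref{lem:noise}, and suppose that $R<\infty$. Then:
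\begin{enumerate}
\item[\textup{(1)}] $|F_n(\lambda)|\lesssim R\,n^{\max\{\Re a(\lambda),\,\sigma+\eps\}}$ for all $n\ge1$ and $\lambda\in Q+i\R^d$;
\item[\textup{(2)}] $n^{-a(\lambda)}F_n(\lambda)$ converges uniformly on $S:=\{\lambda\in Q+i\R^d:\Re a(\lambda)\ge\sigma+\eps\}$ to a continuous function $H(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\lambda\in Q+i\R^d$ and omit it from the notation. The numbers $a$ and $s:=a-\sigma$ are bounded uniformly in $\lambda$. Put $M_n:=\sum_le^{-\lambda\cdot l}M_l(n)$, so that $|M_n|\le R$. Dividing \eqref{eq:rec} by $(n+1)^a$ gives, for $n\ge1$,
\[
(n+1)^{-a}F_{n+1}=q_n\,n^{-a}F_n+(n+1)^{-s}(M_{n+1}-M_n),
\]
where
\[
q_n:=\Bigl(1+\frac a{n+\beta}\Bigr)\Bigl(1+\frac1n\Bigr)^{-a}=1+O(n^{-2}).
\]
Therefore $H_n:=n^{-a}F_n-n^{-s}M_n$ satisfies
\begin{equation}\label{eq:H}
H_{n+1}=q_nH_n+\bigl(q_nn^{-s}-(n+1)^{-s}\bigr)M_n=q_nH_n+O(R\,n^{-\Re s-1}).
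\end{equation}
We have $H_1=1+a/\beta$ by \eqref{eq:rec}, and the products $\prod_{j=k}^n|q_j|$ are uniformly bounded. Iterating \eqref{eq:H} thus gives
\begin{equation}\label{eq:Hbound}
|H_n|\lesssim R\sum_{k=1}^nk^{-\Re s-1}.
\end{equation}

(1) Let $x:=\max\{\Re s,\eps\}$. From $F_n=n^\sigma(M_n+n^sH_n)$ and $(n/k)^{\Re s}\le(n/k)^x$ we get
\[
|F_n|\lesssim R\,n^\sigma\Bigl(1+n^x\sum_{k=1}^nk^{-x-1}\Bigr)\lesssim R\,n^{\sigma+x}.
\]

(2) On $S$ we have $\Re s\ge\eps$. Then $|H_n|\lesssim R$ by \eqref{eq:Hbound}, and so $|H_{n+1}-H_n|\lesssim R(n^{-2}+n^{-1-\eps})$ by \eqref{eq:H}. Also $|n^{-s}M_n|\le Rn^{-\eps}$. Hence the continuous functions $n^{-a}F_n=H_n+n^{-s}M_n$ converge uniformly on $S$.
\end{proof}

\subsection{Subtree sizes and the limit martingale}

For $n\ge1$, let $n_j$ be the number of internal nodes of $\cT_n$ in the subtree of the $j$th child of the root. The next leaf is chosen in this subtree with probability $(n_j+\beta)/(n+\beta)$, and is then uniform among its leaves. So the process can be generated from the following mutually independent objects: the vector $(Z_1,\dots,Z_b)$, the urn in (C), and $b$ copies of the weighted tree process. The $j$th copy advances by one step whenever color $j$ is drawn. By (C), almost surely
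\begin{equation}\label{eq:U}
n_j/n\to U^{(j)}>0,\qquad 1\le j\le b,
\end{equation}
where $(U^{(1)},\dots,U^{(b)})$ is Dirichlet$(\beta,\dots,\beta)$. Thus $U^{(j)}$ is also the limiting fraction of the leaves that lie in the $j$th subtree.

\begin{theorem}\label{thm:W}
Almost surely, $W_n$ converges locally uniformly on $\tilde\Lambda$ to a continuous function $W_\infty$. For $\theta\in\tilde\Lambda$ we have $EW_\infty(\theta)=1$ and
\begin{equation}\label{eq:fix}
W_\infty(\theta)=\sum_{j=1}^be^{-\theta\cdot Z_j}\bigl(U^{(j)}\bigr)^{a(\theta)}W_{\infty,(j)}(\theta)\qquad\text{a.s.},
\end{equation}
where $W_{\infty,(1)},\dots,W_{\infty,(b)}$ are copies of $W_\infty$, and these copies, $(Z_j)_j$ and $(U^{(j)})_j$ are mutually independent.
\end{theorem}

\begin{proof}
Let $Q$ be a cube from Lemma~\ref{lem:noise}. Since $Q\subset S$, Proposition~\ref{prop:F} and \eqref{eq:Cn} show that almost surely $W_n\to W_\infty:=H/g$ uniformly on $Q$, and that $W_n\lesssim R$ there. Dominated convergence gives $EW_\infty(\theta)=1$. The interiors of countably many such cubes cover $\tilde\Lambda$.

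Let $W_{n,(j)}$ be the profile martingale of the $j$th copy, with limit $W_{\infty,(j)}$. Sorting the leaves by subtree gives
\[
W_n(\theta)=\sum_{j=1}^be^{-\theta\cdot Z_j}\frac{C_{n_j}(\theta)}{C_n(\theta)}\,W_{n_j,(j)}(\theta).
\]
Now \eqref{eq:fix} follows from \eqref{eq:Cn} and \eqref{eq:U}.
\end{proof}

\begin{remark}
The law of $W_\infty(\theta)$ is the only integrable solution of \eqref{eq:fix} with mean one. This is not used below, but we recall the standard argument. Put $T_j:=e^{-\theta\cdot Z_j}(U^{(j)})^{a(\theta)}$. Since $U^{(j)}$ is Beta$(\beta,1)$ distributed,
\[
\sum_jET_j=1,\qquad \rho:=\sum_jET_j^p=\frac{\beta+a(p\theta)}{\beta+p\,a(\theta)}<1 .
\]
After $k$ iterations of the equation, a solution $W$ has the law of $\sum_{|v|=k}\Pi_vW_v$. Here $\Pi_v$ is the product of the factors $T_j$ along the path to $v$, and the $W_v$ are independent copies of $W$, independent of $(\Pi_v)$. Write $W-1=X+Y$ with $X$ and $Y$ centered, $X$ bounded and $E|Y|$ arbitrarily small. Then $E|\sum_v\Pi_vX_v|^p=O(\rho^k)$ by (A), and $E|\sum_v\Pi_vY_v|\le E|Y|$. So the law of $W$ is the weak limit of the laws of $\sum_{|v|=k}\Pi_v$, and these do not depend on $W$.
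\end{remark}

\section{Profiles and large deviation results}\label{sec:main}

We first put Proposition~\ref{prop:F}(1) in the form needed for Fourier inversion.

\begin{lemma}\label{lem:gauss}
Assume that $\LL=\Z^d$, and let $Q,R$ be as in Lemma~\ref{lem:noise}. There is $\kappa>0$ such that
\[
|F_n(\theta+i\eta)|\lesssim R\,n^{a(\theta)-\kappa|\eta|^2},\qquad n\ge1,\quad\theta\in Q,\quad\eta\in[-\pi,\pi]^d.
\]
\end{lemma}

\begin{proof}
Choose distinct points $k_1,\dots,k_m$ in the support of $Z$ that generate $\Z^d$. On $[-\pi,\pi]^d$ the function $\sum_j(1-\cos(\eta\cdot k_j))$ vanishes only at $0$, and its Hessian there is the positive definite matrix $\sum_jk_jk_j^\top$. Hence it is at least a positive multiple of $|\eta|^2$. The numbers $P(Z=k_j)e^{-\theta\cdot k_j}$ are bounded away from $0$ on $Q$, so for some $\kappa>0$,
\[
a(\theta)-\Re a(\theta+i\eta)=\beta bE\bigl[e^{-\theta\cdot Z}(1-\cos(\eta\cdot Z))\bigr]\ge\kappa|\eta|^2 .
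\]
Decrease $\kappa$ so that $\kappa d\pi^2\le\eps$. Then also $\sigma+\eps\le a(\theta)-\eps\le a(\theta)-\kappa|\eta|^2$, and Proposition~\ref{prop:F}(1) gives the claim.
\end{proof}

For nondegenerate $Z$, $c\in\Lambda^*$, $l\in\Z^d$ and $n\ge2$ define
\[
A_{c,l}(n):=\frac{g(\theta)\,n^{a(\theta)}\,e^{\theta\cdot l}}{\sqrt{(2\pi\log n)^d\det\Sigma(\theta)}},\qquad\text{where }\theta=\theta(c).
\]

\begin{theorem}\label{thm:main}
Let $Z$ be nondegenerate, let $K\subset\Lambda^*$ be compact and let $h>0$. Then almost surely
\[
\lim_{n\to\infty}\ \sup_{c\in K}\ \sup_{l\in\Z^d:\ |l-\beta c\log n|\le h}\
\biggl|\frac{U_l(n)}{A_{c,l}(n)}-r\,\mathbf 1_{\{l\in\LL\}}\,W_\infty(\theta(c))\biggr|=0 .
\]
Here $W_\infty$ is the martingale limit of Theorem~\ref{thm:W}, which satisfies \eqref{eq:fix}.
\end{theorem}

Taking $l=l_n(c):=[c\log n/(b-1)]$, with integer parts in each coordinate, or taking $c=c_{l,n}:=(b-1)l/\log n$, gives the two forms of the result in \citet[Theorem~6.6 and Corollary~6.8]{Sch}.

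\begin{corollary}\label{cor:main}
Assume that $\LL=\Z^d$, and let $K\subset\Lambda^*$ be compact. Then almost surely
\[
\sup_{c\in K}\biggl|\frac{U_{l_n(c)}(n)}{A_{c,l_n(c)}(n)}-W_\infty(\theta(c))\biggr|\to0
\qquad\text{and}\qquad
\sup_{l:\,c_{l,n}\in K}\biggl|\frac{U_l(n)}{A_{c_{l,n},l}(n)}-W_\infty(\theta(c_{l,n}))\biggr|\to0 .
\]
\end{corollary}

\begin{remark}
Schopp writes $A(-\theta)=bEe^{-\theta\cdot Z}-1$. Thus $a(\theta)=\beta A(-\theta)$ and $\Sigma(\theta)=\beta D^2A(-\theta)$, and $A_{c,l_n(c)}(n)$ is exactly her $A_c(n)$. The condition $\LL=\Z^d$ is not stated in her theorem, but that form of the conclusion requires it. For example, let $b=2$ and $d=1$, and let $Z$ be uniform on $\{0,2\}$. Then $0\in\tilde\Lambda$, $c(0)=2$ and $W_\infty(0)=1$, but $U_{l_n(2)}(n)=0$ for the infinitely many $n$ with $[2\log n]$ odd. Theorem~\ref{thm:main} covers all the cases allowed by her hypotheses, with the necessary factor $r\mathbf 1_{\{l\in\LL\}}$.
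\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\LL=\Z^d$. The compact set $\theta(K)\subset\tilde\Lambda$ is covered by finitely many cubes from Lemma~\ref{lem:noise}. So we may fix one cube $Q$ and an outcome with $R<\infty$, and consider only $\theta(c)\in Q$. Write $t:=\log n$. Since $Q$ is compact and $W_\infty$ is continuous, it suffices to show that
\begin{equation}\label{eq:goal}
U_{l_n}(n)/A_{c(\theta_n),l_n}(n)\to W_\infty(\theta)
\end{equation}
whenever $n\to\infty$ along a subsequence, $\theta_n\to\theta$ in $Q$, and $l_n\in\Z^d$ satisfies $|l_n-\beta c(\theta_n)t|\le h$.

By Fourier inversion,
\[
e^{-\theta_n\cdot l_n}U_{l_n}(n)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}F_n(\theta_n+i\eta)\,e^{i\eta\cdot l_n}\,d\eta .
\]
Substitute $\eta=y/\sqrt t$ and write $\lambda_n:=\theta_n+iy/\sqrt t$. This gives
\begin{equation}\label{eq:fourier}
\frac{t^{d/2}\,U_{l_n}(n)}{n^{a(\theta_n)}e^{\theta_n\cdot l_n}}
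=\frac1{(2\pi)^d}\int_{\sqrt t\,[-\pi,\pi]^d}\frac{F_n(\lambda_n)}{n^{a(\lambda_n)}}\,
\exp\Bigl(t\bigl(a(\lambda_n)-a(\theta_n)\bigr)+\frac{iy\cdot l_n}{\sqrt t}\Bigr)\,dy .
\end{equation}
By Lemma~\ref{lem:gauss}, the integrand is $O(Re^{-\kappa|y|^2})$ on the whole domain of integration.

Now fix $y$. Since $\lambda_n\to\theta$ and $a(\theta)\ge\sigma+2\eps$, we have $\lambda_n\in S$ for large $n$. By Proposition~\ref{prop:F}(2), the first factor of the integrand therefore tends to $H(\theta)=g(\theta)W_\infty(\theta)$. The third derivatives of $a$ are bounded on $Q+i\R^d$, so by Taylor's formula the exponent equals
\[
\frac{iy\cdot(l_n-\beta c(\theta_n)t)}{\sqrt t}-\frac12\,y\cdot\Sigma(\theta_n)y+O\Bigl(\frac{|y|^3}{\sqrt t}\Bigr),
\]
which tends to $-\frac12y\cdot\Sigma(\theta)y$. By dominated convergence, \eqref{eq:fourier} tends to
\[
\frac{g(\theta)W_\infty(\theta)}{(2\pi)^d}\int_{\R^d}e^{-y\cdot\Sigma(\theta)y/2}\,dy
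=\frac{g(\theta)W_\infty(\theta)}{\sqrt{(2\pi)^d\det\Sigma(\theta)}} .
\]
As $g$ and $\det\Sigma$ are continuous and positive, this proves \eqref{eq:goal}.

In general, $U_l(n)=0$ for $l\notin\LL$, and $\LL=B\Z^d$ for a matrix $B$ with $|\det B|=r$. Multiply all weights by $B^{-1}$ and mark the resulting quantities with a prime. Then $\LL'=\Z^d$. For $l\in\LL$ put $l'=B^{-1}l$, $c'=B^{-1}c$ and $\theta'=B^\top\theta$. We have
\[
U'_{l'}(n)=U_l(n),\qquad a'(\theta')=a(\theta),\qquad W'_\infty(\theta')=W_\infty(\theta),\qquad
\det\Sigma'(\theta')=r^{-2}\det\Sigma(\theta),
\]
and hence $A'_{c',l'}(n)=rA_{c,l}(n)$. The first case, applied with $B^{-1}K$ and $\|B^{-1}\|h$, completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

In all three examples $b=2$, so $\beta=1$. When $d=1$ we write $z=e^{-\theta}$ and $M_\infty(z):=W_\infty(-\log z)$.

\begin{example}[Random binary search tree]
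Let $Z=1$. Then $a=2z-1$ and $c=\Sigma=2z$. The set $\Lambda^*=(0.373\ldots,4.311\ldots)$ consists of the $c>0$ with $c\log(c/2)-c+1<0$. With $z=l/(2\log n)$, Corollary~\ref{cor:main} gives almost surely
\[
U_l(n)=\frac{n^{2z-1}}{\Gamma(2z)\,z^l\sqrt{2\pi l}}\,\bigl(M_\infty(z)+o(1)\bigr),
\]
uniformly for $l/\log n$ in compact subsets of $\Lambda^*$. This is the theorem of \citet{CKMR}.
\end{example}

\begin{example}[Random recursive tree]
Give the two edges below each node the weights $0$ and $1$, in random order. The levels of the leaves of $\cT_n$ then evolve as the depths of the $n+1$ nodes of a random recursive tree. Here $a=c=\Sigma=z$ and $\Lambda^*=(0,e)$. With $z=l/\log n$, almost surely
\[
U_l(n)=\frac{n^z}{\Gamma(1+z)\,z^l\sqrt{2\pi l}}\,\bigl(M_\infty(z)+o(1)\bigr),
\]
uniformly for $z$ in compact subsets of $(0,e)$.
\end{example}

\begin{example}[Depth and horizontal position]
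Give the two edges the weights $(1,1)$ and $(1,-1)$, in random order. Up to exchanging left and right at each node, $U_l(n)$ counts the leaves of a binary search tree that have depth $l_1$ and $l_2$ more left steps than right steps. Now $\LL=\{l:l_1+l_2\text{ even}\}$ and $r=2$. At $\theta=0$ we have $a=g=W_\infty=1$, $c=(2,0)$ and $\det\Sigma=4$. Theorem~\ref{thm:main} shows that almost surely
\[
U_l(n)\sim\frac n{2\pi\log n},
\]
uniformly over the $l\in\LL$ within a bounded distance of $(2\log n,0)$.
\end{example}

\end{document}
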